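\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{times}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf{E}_8}
\newcommand{\MT}{{\mathcal T}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Local Covering Optimality from One Simplex:\\
Short Proofs for the Leech Lattice and for $\mathsf{E}_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sch\"urmann and Vallentin proved that the Leech lattice is a local minimum of
the lattice covering density. We derive this from a general criterion with a
half-page proof: it suffices that one deep hole is a simplex and that the
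automorphism group acts irreducibly. The shape of the simplex plays no role, and
neither spherical designs nor the classification of deep holes are needed. We
also replace the computer proof of their second theorem, which gives a covering
of density less than $3.2013$ by deforming $\mathsf{E}_8$, by a calculation
with five cases.
\end{abstract}

\section{Introduction}

The lattice covering problem asks for the thinnest covering of $\R^d$ by equal
balls centered at the points of a lattice. It has long been solved for
$d\le 5$, and a solution for $d=6$ was recently given by Garber \cite{Gar}. In
dimension $24$ the natural candidate is the Leech lattice $\Lambda$. Its covering
radius was determined by Conway, Parker and Sloane \cite{CPS}, and in a different
way by Borcherds \cite{Bor}. In 2004, Sch\"urmann and Vallentin \cite{SV} showed
that no small deformation improves it.

\begin{theorem}\label{th:leech}
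The covering density of lattices in $\R^{24}$ has a local minimum at the Leech
lattice. This minimum is strict up to similarity.
\end{theorem}

Their proof, the only one we know of, applies a lower bound of Ryshkov and Delone
to a deep hole of type $\mathsf{A}_{24}$. To evaluate the bound they use the
lengths of the $300$ edges of this simplex, the transitivity of the Conway group
on the vectors of squared lengths $4$ and $6$, and the fact that both shells are
spherical designs. The resulting number turns out to equal the density of
$\Lambda$. We show that all of this evaluation can be omitted.

\begin{theorem}\label{th:criterion}
Let $L\subset\R^d$ be a lattice such that
\begin{itemize}
\item[(a)] some deep hole of $L$ has exactly $d+1$ nearest lattice points, and
\item[(b)] every quadratic form invariant under $\Aut(L)$ is a multiple of $|x|^2$.
\end{itemize}
Then the covering density has a local minimum at $L$, strict up to similarity.
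\end{theorem}

The plan of averaging a linear lower bound over the automorphism group is that of
\cite{SV}. The bound we average is the tangent to the squared circumradius, which
is exact at $L$ by construction, so that nothing has to be computed. This tangent
underlies the optimality criterion of Barnes and Dickson \cite{BD} for lattices
all of whose Delone polytopes are simplices. Kallus \cite[Lemma~2]{Kal} records
that it is a lower bound, and averages it over the symmetric group for
$\mathsf{A}_d^*$. The use of irreducibility is borrowed from the packing problem
(see Coxeter \cite{Cox51}). Our contribution is to combine these ideas so that
only (a) and (b) remain to be checked.

The proof of Theorem~\ref{th:leech} is complete at the end of
Section~\ref{sec:leech}. Like the proof in \cite{SV}, it takes the covering radius
of $\Lambda$ as known. Property (a) is in \cite{CPS}, but
Appendix~\ref{sec:hole} also verifies it directly.

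The deep holes of the root lattice $\E$ have $16$ nearest points, and here
Sch\"urmann and Vallentin found the opposite behavior.

\begin{theorem}\label{th:e8}
Some $8$-dimensional lattice has covering density below $3.2013$ and a Delone
subdivision that admits a common refinement with that of $\E$.
\end{theorem}

\begin{corollary}\label{cor:e8}
The covering density does not have a local minimum at $\E$.
\end{corollary}

A conceptual explanation of the corollary was later given by Dutour Sikiri\'c,
Sch\"urmann and Vallentin \cite{DSV}. Theorem~\ref{th:e8} itself was verified in
\cite{SV} by a computer program. In Section~\ref{sec:e8} we give a proof that can
be checked with a pocket calculator.

\section{Lattices, Quadratic Forms and Circumspheres}

We keep a lattice $L\subset\R^d$ fixed and vary the metric. Quadratic forms are
written as symmetric matrices, $Q[x]=x^tQx$, and $I$ is the identity. For positive
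definite $Q$ put
\[
\mu(Q)=\max_{x\in\R^d}\min_{v\in L}Q[x-v],
\qquad
\Theta(Q)=\frac{\kappa_d\,\mu(Q)^{d/2}}{\det L\,\sqrt{\det Q}},
\]
where $\kappa_d$ is the volume of the unit ball. These are the squared covering
radius and the covering density of the lattice $Q^{1/2}L$. If $A$ is a basis
matrix of $L$, then $Q\mapsto A^tQA$ maps neighborhoods of $I$ onto neighborhoods
of the Gram matrix of $L$. So $L$ is \textit{locally optimal} in the sense of
\cite{SV} exactly when $\Theta(Q)\ge\Theta(I)$ for all $Q$ near $I$.

A \textit{deep hole} is a point at the maximal distance $\sqrt{\mu(I)}$ from $L$.
The finite group $\Aut(L)$ consists of the orthogonal maps preserving $L$. Clearly
$\mu(g^tQg)=\mu(Q)$ for $g\in\Aut(L)$.

\begin{lemma}\label{lem:sphere}
Let $u_0,\dots,u_d\in\R^d$ be affinely independent, and let
$\ell(x)=\beta+2\,y\cdot x$ be the affine function with $\ell(u_i)=Q[u_i]$ for all
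$i$. Then $\beta$ and $y$ depend linearly on $Q$. If $Q$ is positive definite, the
$Q$-sphere through the $u_i$ has center $Q^{-1}y$ and squared radius
$R^2=\beta+Q^{-1}[y]$, and its interior is $\{x:Q[x]<\ell(x)\}$.
\end{lemma}

\begin{proof}
Interpolation is linear, and $Q[x]-\ell(x)=Q[x-Q^{-1}y]-\beta-Q^{-1}[y]$.
\end{proof}

\section{A Local Lower Bound for the Covering Density}

We prove Theorem~\ref{th:criterion}. Let $c$ be a deep hole as in (a), and let
$u_0,\dots,u_d$ be the shortest vectors of $L-c$. They are affinely independent:
if the nearest lattice points lay in a hyperplane, then moving $c$ slightly away
from it, perpendicularly, would increase the distance to $L$. Take $\beta(Q)$ and
$y(Q)$ from Lemma~\ref{lem:sphere}. Since $|u_i|^2=\mu(I)$ for all $i$, we have
$\beta(I)=\mu(I)$ and $y(I)=0$.

As $Q\to I$, the $Q$-sphere through the $u_i$ tends to the Euclidean sphere of
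radius $\sqrt{\mu(I)}$ about $0$. The other points of $L-c$ lie outside a strictly
larger Euclidean ball. Hence there is an $\varepsilon\in(0,1)$ such that the
$Q$-sphere has no point of $L-c$ in its interior whenever $\|Q-I\|<\varepsilon$
in the operator norm. For these $Q$ we get
\begin{equation}\label{eq:tangent}
\mu(Q)\ \ge\ \beta(Q)+Q^{-1}[y(Q)]\ \ge\ \beta(Q).
\end{equation}

For $g\in\Aut(L)$ the form $g^tQg$ has the same distance from $I$ as $Q$, so
(\ref{eq:tangent}) applies to it as well. The average of the forms $g^tQg$ is
invariant and has the same trace as $Q$. By (b) it equals $\frac1d(\trace Q)\,I$.
Since $\beta$ is linear,
\begin{equation}\label{eq:main}
\mu(Q)\ \ge\ \frac1{|\Aut(L)|}\sum_{g\in\Aut(L)}\beta(g^tQg)
\ =\ \mu(I)\,\frac{\trace Q}{d}\ \ge\ \mu(I)\,(\det Q)^{1/d}.
\end{equation}
This says $\Theta(Q)\ge\Theta(I)$. The last step is the inequality of arithmetic
and geometric means for the eigenvalues of $Q$, and it is strict unless $Q$ is a
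multiple of $I$. \qed

\section{Local Optimality of the Leech Lattice}\label{sec:leech}

It remains to check (a) and (b) for $\Lambda$.

The covering radius of $\Lambda$ is $\sqrt2$ (\cite{CPS}, \cite{Bor}). There are
points at distance $\sqrt2$ from $\Lambda$ with exactly $25$ nearest lattice
points, namely the holes of types $\mathsf{A}_{24}$ and $\mathsf{D}_{24}$ (see
\cite{CPS}, or Appendix~\ref{sec:hole}). This is (a).

In the usual coordinates (\cite{CS}, Ch.~10), $\Aut(\Lambda)$ contains the sign
changes on the supports of Golay codewords, and the transitive group $M_{24}$ of
coordinate permutations. For $i\ne j$ some codeword contains exactly one of $i,j$,
because the Golay code is self-dual and has no word of weight $2$. So the sign
changes force an invariant symmetric matrix to be diagonal, and the permutations
force its diagonal entries to agree. This is (b), and Theorem~\ref{th:leech}
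follows. \qed

\section{A Thin Covering in Dimension 8}\label{sec:e8}

Recall that a \textit{Delone polytope} of $Q$ is a full-dimensional convex hull of
all lattice points on a $Q$-sphere with no lattice point in its interior, and that
$\mu(Q)$ is the largest squared radius of these spheres. Now let $L=\E$, the set of
vectors in $\Z^8\cup(\frac12+\Z)^8$ with even coordinate sum. It is integral, with
$\det L=1$ and $\mu(I)=1$.

We use the classical description of its Delone polytopes (\cite{Cox46};
\cite{CS}, Ch.~4, \S8 and Ch.~6, \S3). They are regular simplices of edge length
$\sqrt2$, no two of which share a facet, and cross polytopes
$\conv\{c\pm f_1,\dots,c\pm f_8\}$, where $c\in\frac12\E\setminus\E$ and the $f_i$
are orthonormal. Up to order and signs, the diagonals $w_i=2f_i$ form one of the
following $1+70+64$ frames.
\begin{itemize}
\item[(F1)] The vectors $2e_1,\dots,2e_8$.
\item[(F2)] Split the coordinates into two sets of four and fix a parity. Take the
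vectors $\pm e_i\pm e_j\pm e_k\pm e_l$ that are supported on one of the two sets
and whose number of minus signs has this parity.
\item[(F3)] The vectors $\frac12\eta-2\eta_ie_i$, $i=1,\dots,8$, where
$\eta\in\{\pm1\}^8$ has $\eta_1=1$ and an even number $k$ of minus signs.
\end{itemize}

\paragraph{The form.}
The vectors $r=\frac12(1,\dots,1)\in\E$ and $z=4e_1-r$ are orthogonal, with squared
lengths $2$ and $14$. Put
\[
Q=I-S,\qquad S[x]=\frac{403\,(x\cdot r)^2+57\,(x\cdot z)^2}{3200}.
\]
The nonzero eigenvalues of $S$ are $s=\frac{403}{1600}$ and $t=\frac{399}{1600}$,
so $\trace Q=7.49875$. This form is not new. It is a rescaled rounding of the form
found numerically in \cite[Appendix~A]{SV}, read in the basis
$2e_1,e_2-e_1,\dots,e_7-e_6,r$. The triangulation below also follows \cite{SV}.

For a frame put $a_i=w_i\cdot r$, $b_i=w_i\cdot z$ and $\sigma_i=403a_i^2+57b_i^2$,
so that $Q[f_i]=1-\sigma_i/12800$. Reordering the $w_i$, changing their signs, or
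changing the signs of all $b_i$ at once does not affect the calculations below. Up
to these operations, (F1)--(F3) give the five types in Table~1. We order each frame
so that $\sigma_1$ is largest, and put $\delta_i=\sigma_1-\sigma_i\ge0$.

\begin{center}
\begin{tabular}{|c|l|l|c|l|}
\hline
type & frames & $(a_i,b_i)$ & $\sigma_1$ & $\delta_2,\dots,\delta_8$\\
\hline
I & F1; F3, $k=0$ & $(1,7),\ (1,-1)^7$ & $3196$ & $2736^7$\\
II & F2 even & $(2,2),\ (2,-2),\ (0,4)^3,\ (0,0)^3$ & $1840$ & $0,\ 928^3,\ 1840^3$\\
III & F2 odd; F3, $k=4$ & $(1,-5),\ (1,3)^3,\ (1,-1)^4$ & $1828$ & $912^3,\ 1368^4$\\
IV & F3, $k=6$ & $(2,4),\ (2,-4),\ (0,2)^6$ & $2524$ & $0,\ 2296^6$\\
V & F3, $k=2$ & $(0,6),\ (0,2)^5,\ (2,0)^2$ & $2052$ & $1824^5,\ 440^2$\\
\hline
\end{tabular}\\[1ex]
\textbf{Table 1.} The five types of frames. Exponents denote multiplicities.
\end{center}

\paragraph{The common refinement.}
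Split each cross polytope into the simplices
$\conv\{c\pm f_1,c+\epsilon_2f_2,\dots,c+\epsilon_8f_8\}$ with $\epsilon_i=\pm1$.
No facet is subdivided, so together with the regular simplices we get a
triangulation $\MT$ of $\R^8$. For a form $M$, let $\varphi_M$ be the function that
is affine on each simplex of $\MT$ and equals $M[v]$ at each vertex $v$.

\begin{lemma}\label{lem:convex}
The functions $\varphi_I$ and $\varphi_Q$ are convex.
\end{lemma}

\begin{proof}
It suffices to check convexity across the facets of the simplices of $\MT$, each
of which lies in a cross polytope. Move the origin to the center $c$ of this cross
polytope, which changes $\varphi_Q$ only by an affine function. On the cross
polytope we then have
\begin{equation}\label{eq:cross}
\varphi_Q\Big(\sum_i\xi_if_i\Big)=Q[f_1]+\sum_{i\ge2}|\xi_i|\,\big(Q[f_i]-Q[f_1]\big),
\end{equation}
and this is convex because $Q[f_i]\ge Q[f_1]$.

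Next take a boundary facet $\conv\{\epsilon_1f_1,\dots,\epsilon_8f_8\}$ and put
$h=\sum\epsilon_if_i$, so that $|h|^2=8$. We test convexity on the line $\R h$,
which crosses the facet at its centroid $h/8$. We have $\varphi_Q(0)=Q[f_1]$ and
$\varphi_Q(h/8)=\frac18\trace Q$. By Table~1, $Q[f_1]\ge0.7503125$ for every frame.

If the neighbor across the facet is a cross polytope, its center is $h/4$. With
its chosen diagonal $h/4\pm f_1'$ we get $\varphi_Q(h/4)=\frac1{16}Q[h]+Q[f_1']$.
So we need
\begin{equation}\label{eq:wall1}
\trace Q\ \le\ 4Q[f_1]+4Q[f_1']+\tfrac14Q[h].
\end{equation}
Since $Q[h]\ge8(1-s)=5.985$, the right side is at least $6.0025+1.49625=7.49875$.

If the neighbor is a regular simplex, its apex is $h/2$, and
$\varphi_Q(h/2)=\frac14Q[h]$. So we need
\begin{equation}\label{eq:wall2}
\trace Q\ \le\ 6Q[f_1]+\tfrac12Q[h].
\end{equation}
Here $c+h/2\in\E$ in the original coordinates, so $h\in\E\setminus2\E$. Thus
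$h\ne\pm2r$, and the integer $|h\cdot r|$ is less than $|h||r|=4$. Therefore
$S[h]\le t|h|^2+\frac12(s-t)(h\cdot r)^2\le2.00625$, that is, $Q[h]\ge5.99375$. The
right side of (\ref{eq:wall2}) is at least $4.501875+2.996875=7.49875$.

With $I$ in place of $Q$, the function (\ref{eq:cross}) is constant, and both
(\ref{eq:wall1}) and (\ref{eq:wall2}) read $8\le10$.
\end{proof}

Suppose $M$ is positive definite and $\varphi_M$ is convex. Then each affine piece
$\ell$ of $\varphi_M$ satisfies $\ell(v)\le M[v]$ on $\E$. By
Lemma~\ref{lem:sphere}, the circumspheres of the simplices of $\MT$ have no lattice
points in their interiors. So $\mu(M)$ is their largest squared radius, and the
Delone polytopes of $M$ are the maximal domains on which $\varphi_M$ is affine.
This applies to $I$, to $Q$ and to $I+Q$, since
$\varphi_{I+Q}=\varphi_I+\varphi_Q$. A sum of two convex functions is affine only
where both are. Hence the Delone subdivision of $I+Q$ refines those of $I$ and $Q$.

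\paragraph{The covering density.}
For a simplex in a cross polytope, (\ref{eq:cross}) gives the data of
Lemma~\ref{lem:sphere} as $\beta=Q[f_1]$ and
$y=\sum_{i\ge2}\epsilon_i\delta_if_i/25600$. From
$Q^{-1}=I+\frac{s}{2(1-s)}rr^t+\frac{t}{14(1-t)}zz^t$ we obtain
\[
R^2=1-\frac{\sigma_1}{12800}
+\frac{1}{25600^2}\Big(\sum_i\delta_i^2+\frac{403}{9576}A^2+\frac{57}{9608}B^2\Big),
\qquad
(A,B)=\sum_{i\ge2}\epsilon_i\delta_i\,(a_i,b_i).
\]
For all types but III we use $|A|\le\sum\delta_i|a_i|$ and
$|B|\le\sum\delta_i|b_i|$. For type III the point $(A,B)$ lies in the parallelogram
with vertices $\pm(8208,2736)$ and $\pm(-2736,13680)$. By convexity $R^2$ is
largest at a vertex, and the first pair gives the larger value. This yields
Table~2.

\begin{center}
\begin{tabular}{|c|r|l|l|}
\hline
type & $\sum\delta_i^2$ & $(A,B)$ used & $R^2$ is less than\\
\hline
I & $52399872$ & $(19152,19152)$ & $0.8572$\\
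II & $12740352$ & $(0,11136)$ & $0.876813$\\
III & $9980928$ & $(8208,2736)$ & $0.876812$\\
IV & $31629696$ & $(0,27552)$ & $0.8580$\\
V & $17022080$ & $(1760,18240)$ & $0.8689$\\
\hline
\end{tabular}\\[1ex]
\textbf{Table 2.} Squared circumradii inside the cross polytopes.
\end{center}

For a regular simplex, put the origin at its centroid. Its vertices
$u_0,\dots,u_8$ then satisfy $|u_i|^2=\frac89$ and $u_i\cdot u_j=-\frac19$ for
$i\ne j$. Hence $\sum u_iu_i^t=I$ and $|\sum\gamma_iu_i|^2\le\sum\gamma_i^2$ for
all real $\gamma_i$. Substitution shows that $\beta=\frac19\trace Q$ and
$y=-\frac12\sum S[u_i]\,u_i$. As $0\le S[u_i]\le s$ and $\sum S[u_i]=s+t$, we get
\[
R^2\le\frac{\trace Q}{9}+\frac{s(s+t)}{4(1-s)}<0.8754 .
\]
Altogether $\mu(Q)<0.876813$, and so
\[
\Theta(Q)<\frac{\pi^4}{24}\cdot0.876813^4\cdot\frac{1600}{\sqrt{1197\cdot1201}}<3.20124 .
\]
This proves Theorem~\ref{th:e8}. \qed

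\begin{proof}[Proof of Corollary~\ref{cor:e8}]
Let $Q_\theta=(1-\theta)I+\theta Q$ with $\theta>0$ small. By
Lemma~\ref{lem:convex}, $\varphi_{Q_\theta}$ is convex. The squared circumradii of
the regular simplices tend to $\frac89$ as $\theta\to0$. For the other simplices
$\beta=1-\theta\sigma_1/12800\le1-0.14\,\theta$ and $y=O(\theta)$. Therefore
$\Theta(Q_\theta)/\Theta(I)\le1-\big(0.56-\frac{s+t}2\big)\theta+O(\theta^2)<1$.
\end{proof}

\section{Remarks on Other Applications}

Theorem~\ref{th:criterion} also contains the classical local optimality of
$\mathsf{A}_d^*$ \cite{Ble}. Indeed, all its Delone polytopes are simplices, and
the symmetric group on $d+1$ letters gives (b).

The argument applies to the packing-covering problem as well. Let $\lambda(Q)$ be
the minimum of $Q$ on $L\setminus\{0\}$, and let $v$ be a shortest nonzero vector
of $L$. Averaging $\lambda(Q)\le Q[gv]$ over $\Aut(L)$ gives
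$\lambda(Q)\le\lambda(I)\trace Q/d$. By (\ref{eq:main}), $\mu/\lambda$ then has a
local minimum at $I$ whenever (a) and (b) hold. For the Leech lattice this was
shown in \cite{SV} and \cite[Example~5.15]{SV2}.

The rigidity of $\Lambda$ and $\E$ is a separate result of \cite{SV}. We have
neither used nor reproved it.

\appendix

\section{Verification of a Simplicial Hole}\label{sec:hole}

We exhibit a point at distance $\sqrt2$ from $\Lambda$ with exactly $25$ nearest
lattice points, without using the classification in \cite{CPS}. The construction is
the $\mathsf{D}_{24}$ case of those of Conway and Sloane (\cite{CS}, Ch.~24 and 26)
and Borcherds \cite{Bor}. The argument modulo $47$ is the one belonging to
Thompson's description of $\Lambda$ as a neighbor lattice (see \cite[\S3.4]{CL} and
\cite[\S1.4]{Che}). We use Conway's theorem that an even unimodular lattice in
$\R^{24}$ with no vector of squared length $2$ is isometric to $\Lambda$
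(\cite{CS}, Ch.~12).

Let $N$ be the even unimodular lattice of vectors $(x_0,\dots,x_{23})$ in
$\Z^{24}\cup(\frac12+\Z)^{24}$ with even coordinate sum. It contains
$\rho=(0,1,\dots,23)$, and $|\rho|^2=4324=2\cdot46\cdot47$. Give $N\oplus\Z^2$ the
even unimodular form $|x|^2-2mn$. The vector $w=(\rho,46,47)$ is primitive and
isotropic, so $w^\perp/\Z w$ is positive definite, even and unimodular of rank
$24$. On $w^\perp$ we have $x\cdot\rho=47m+46n$, and hence
\[
|x|^2-2mn=\Big|x-\frac{m}{46}\rho\Big|^2=\Big|x-\frac{n}{47}\rho\Big|^2 .
\]

Suppose this value is $2$. If $47\mid n$, we subtract a multiple of $w$ to get
$n=0$. Then $x=\pm e_i\pm e_j$ with $i\ne j$ and $47\mid x\cdot\rho$, which is
impossible since $0<|i\pm j|\le45$. If $47\nmid n$, put $p=47x-n\rho$, so that
$|p|^2=4418$. The integers $2p_i$ represent the $24$ classes of $\Z/47\Z$ up to
sign, each once.
\begin{itemize}
\item If $x\notin\Z^{24}$, the $2p_i$ are odd, and
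$|p|^2\ge\frac14(1^2+3^2+\dots+47^2)=4606$.
\item If $x\in\Z^{24}$, the $p_i$ also represent these classes. The two smallest
squares in the class $\pm j$, $0\le j\le23$, are $j^2$ and $j^2+47(47-2j)$, and all
others exceed $j^2+47^2$. So $|p|^2-4324$ is $0$, $47$ or at least $141$.
\end{itemize}
Both cases contradict $|p|^2=4418$. Thus $(x,m,n)\mapsto x-\frac m{46}\rho$ maps
$w^\perp$ onto a copy of $\Lambda$. This copy contains every $x\in N$ with
$46\mid x\cdot\rho$.

Now consider the $25$ vectors of squared length $2$
\[
u_0=e_0+e_1,\qquad u_i=e_i-e_{i-1}\quad(1\le i\le23),\qquad u_{24}=-e_{22}-e_{23}.
\]
They satisfy $u_i\cdot\rho\equiv1\pmod{46}$, so they all lie in $\Lambda-c$ with
$c=-u_0$. They span $\R^{24}$, and
\[
u_0+u_1+2(u_2+\dots+u_{22})+u_{23}+u_{24}=0 .
\]
Suppose $u$ is a further point of $\Lambda-c$ with $|u|^2\le2$. From
$|u-u_i|^2\ge4$ we get $u\cdot u_i\le0$ for all $i$. The relation forces
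$u\cdot u_i=0$ for all $i$, so $u=0$, contradicting $|u-u_i|^2\ge4$. Hence the
nearest lattice points to $c$ are exactly the $25$ points $c+u_i$, at distance
$\sqrt2$.

\end{document}
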